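# A short proof of the Bartal–Gottlieb range embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartal and Gottlieb proved that, for $1\le q\le p\le 2$, any $n$ points of $\ell_p$ can be mapped obliviously into $\ell_q^{O(\log n)}$ so that distances in a prescribed range $[1,R]$ are preserved up to $1\pm\varepsilon$. We give a short, self-contained proof. It uses nothing about stable laws beyond their defining characteristic function. One pointwise inequality replaces the scale-by-scale analysis of the stable density, and the ordinary Chernoff bound then suffices. The proof also improves the dependence on $\varepsilon$.

## 1. Introduction

Throughout, $1\le q\le p\le2$, $0<\varepsilon<\frac12$, $R>1$ and $n\ge2$. For a map $f:\mathbb R^m\to\mathbb R^k$ and points $v,w$, write
$$t=\|v-w\|_p,\qquad D=\|f(v)-f(w)\|_q^q .$$
A random map is *oblivious* if it is drawn without looking at the points to be embedded. Let $g$ be a standard symmetric $p$-stable random variable, defined by
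$$\mathbb E\,e^{iug}=\mathbb E\cos(ug)=e^{-|u|^p}\qquad(u\in\mathbb R).\tag{1}$$
Constants in $O(\cdot)$ depend only on $p$ and $q$.

### Known results

Dimension reduction for $p=q=2$ is the Johnson–Lindenstrauss lemma [JL], which needs no restriction on the range. Ostrovsky and Rabani [OR] obtained bounded-range dimension reduction for $p=q=1$. The general case is the main theorem of Bartal and Gottlieb. To state it, put
$$
s_0=\begin{cases}
R\,\varepsilon^{-1/2}\bigl(1+(p-q)\varepsilon^{-1-q/2}\bigr)^{1/(p-q)},&q<p,\\[2pt]
\max\bigl\{R^{1/\varepsilon},\ R\,\varepsilon^{-1/2}\exp(\varepsilon^{-1-q/2})\bigr\},&q=p,
\end{cases}
$$
and let $s=As_0$ for a suitable constant $A=A(p,q)\ge1$. Put
$$
\Lambda=\begin{cases}
\mathbb E|g|^q,&q<p,\\[2pt]
\frac14\,\mathbb E\bigl[|g|^p\,\mathbf 1\{|g|\le\sqrt\varepsilon\, s/R\}\bigr],&q=p.
\end{cases}
$$

**Theorem A** ([BG, Theorem 4.1]). *Every $n$-point set $S\subset\ell_p^m$ has an oblivious embedding $f:S\to\ell_q^k$, computable in time $O(mk)$ per point, with*
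$$k=O\Bigl(\frac{\log n}{\varepsilon^2}\min\Bigl\{s^{2q},\max\Bigl\{\frac{s^{2q-p}}{2q-p},\ \varepsilon s^q\Bigr\}\Bigr\}\Bigr),\tag{2}$$
*such that every pair of points of $S$ satisfies:*

- **(a)** $D\le s^q/\Lambda$;
- **(b)** *if $t>R$, then $D=O(t^q)$ and $D\ge(1-\varepsilon)R^q$;*
- **(c)** *if $1\le t\le R$, then $(1-\varepsilon)t^q\le D\le(1+\varepsilon)t^q$;*
- **(d)** *if $t<1$, then $D\le1+\varepsilon$.*

Two points about this statement need comment.

First, the lower bound in (b) is printed in [BG] as $R^q+\varepsilon$. The bound $(1-\varepsilon)R^q$ is the one that matches both their argument and their definition of a strong range embedding. The appendix shows that the printed version is false for $R$ close to $1$. It also shows how to obtain the printed inequality by rescaling.

Second, the constant $A$ has to depend on $q$. As $q\uparrow p<2$, the number $s_0$ stays bounded while $\Lambda\to\infty$, so with a fixed $A$, item (a) would contradict (c).

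I know of no proof of Theorem A other than the original. The recent preprint [O] preserves all distances in dimension $\exp(O_{p,\varepsilon}((\log n)^{2-p}))$ for $1<p=q<2$. That embedding depends on the data and its dimension bound is superlogarithmic, so it does not imply Theorem A.

### What is new

We prove the following sharper statement.

**Theorem 1.** *There are constants $C_p,R_p$, depending only on $p$, and a number $B=B(p,q,\varepsilon,R)$ with*
$$
B\le\begin{cases}
5R^q\,(80/\varepsilon)^{q/(p-q)},&q<p,\\[2pt]
C_p\,\varepsilon\,\rho^{p/\varepsilon}/\ln\rho,\quad\text{where }\rho=\max\{R,R_p\},&q=p<2,\\[2pt]
4R^2/\varepsilon,&q=p=2,
\end{cases}
$$
*for which the following holds. Let $k=\lceil1200\,B\,\varepsilon^{-2}\ln n\rceil$. There is an oblivious random map $f:\mathbb R^m\to\mathbb R^k$, computable in time $O(mk)$ per point, such that for each $n$-point set $S$, with probability at least $1-1/n$, all pairs in $S$ satisfy*
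$$D\le B,\qquad D\le(1+\varepsilon)\max\{t,1\}^q,\tag{3}$$
$$D\ge(1-\varepsilon)\min\{t,R\}^q\quad\text{whenever }t\ge1.\tag{4}$$

Section 4 checks that this implies Theorem A. For $q=p<2$ and fixed $R$, the dependence of the dimension on $\varepsilon$ improves from $\exp(\Theta(\varepsilon^{-1-p/2}))$ in (2) to $\exp(O(1/\varepsilon))$.

The map is that of [BG], with different parameters: each coordinate is the sine of a randomly shifted stable projection. It has precursors in [MN, RR, BRS]. The contribution here is the analysis.

Everything depends on the function $H(a)=\mathbb E|\sin(ag)|^q$. The original proof imports two-sided bounds on the stable density and the theorem that this density is unimodal. It estimates $H$ separately at small, intermediate and large scales. It then proves an intermediate embedding theorem using Hoeffding's inequality, Bennett's inequality and a variance estimate.

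We instead replace $|\sin x|^q$ by another bounded function of the form $|x|^q+O(x^2)$, chosen so that (1) gives its expectation exactly. The error of the replacement is also bounded directly by (1). This yields a single formula for $H$, covering both $q<p$ and $q=p<2$. The formula is accurate enough to give $B=O(\varepsilon s^q)$, and the gained factor $\varepsilon$ makes Bennett's inequality and the variance estimate unnecessary. Distances outside the range are handled by observing that $H$ is monotone.

The elementary ingredients are classical: the integral formula (5) below (see, for example, [vBE]) and the truncation inequality from the usual proof of Lévy's continuity theorem. Characteristic functions are the standard tool for such maps when the target is Euclidean [RR, BRM]. The order of magnitude of $H$ for $q=p$ goes back to Mendel and Naor [MN, Lemma 5.8].

## 2. The mean of one coordinate

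Let
$$H(a)=\mathbb E|\sin(ag)|^q\quad(a\ge0),\qquad G(a)=H(a)/a^q\quad(a>0).$$
For $q<2$, define $c\in(0,\infty)$ by $1/c=\int_0^\infty(1-\cos u)\,u^{-1-q}\,du$. A change of variable gives
$$|x|^q=c\int_0^\infty\frac{1-\cos ux}{u^{1+q}}\,du.\tag{5}$$
Also define
$$I(a)=c\int_a^\infty\frac{1-e^{-u^p}}{u^{1+q}}\,du .$$
By (1) and (5), $I(0)=\mathbb E|g|^q$, which is finite if $q<p$. Every interchange of an expectation with a sum or integral in this section involves nonnegative terms, so Tonelli's theorem applies.

**Lemma 2.** *The function $H$ is nondecreasing. If $q<2$, then*
$$|G(a)-I(a)|\le21\,a^{p-q}\qquad\text{for all }a>0.\tag{6}$$

*Proof.* Since $0<q/2\le1$, the binomial series has the form $(1-z)^{q/2}=1-\sum_{j\ge1}b_jz^j$ on $[0,1]$, with all $b_j\ge0$. If $W_j$ is a sum of $2j$ independent random signs, then $\cos^{2j}x=\mathbb E\cos(W_jx)$. Taking $z=\cos^2(ag)$ and using (1), we get
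$$H(a)=1-\sum_{j\ge1}b_j\,\mathbb E\,e^{-|aW_j|^p},$$
which is nondecreasing in $a$.

For (6), delete the frequencies below $1$ from (5):
$$J(x)=c\int_1^\infty\frac{1-\cos ux}{u^{1+q}}\,du .$$
By (1) and a change of variable, $\mathbb EJ(ag)=a^qI(a)$.

We compare $J(x)$ with $|\sin x|^q$. Since $1-\cos u\ge u^2/3$ on $[0,1]$, we have $c\le3(2-q)$. Using $1-\cos y\le\min\{2,y^2/2\}$, we obtain
$$0\le J(x)\le\frac{2c}q\le6,\qquad 0\le|x|^q-J(x)\le\frac{c\,x^2}{2(2-q)}\le\frac32x^2 .$$
Likewise $0\le|\sin x|^q\le1$, and for $|x|\le1$,
$$0\le|x|^q-|\sin x|^q\le2\bigl(|x|-|\sin x|\bigr)\le x^2 .$$
Hence, for all real $x$,
$$\bigl||\sin x|^q-J(x)\bigr|\le6\min\{x^2,1\}\le42\int_0^1(1-\cos ux)\,du.\tag{7}$$
For the last step, note that the integral equals $1-\frac{\sin x}x$. This is at least $\frac{x^2}6-\frac{x^4}{120}\ge\frac{x^2}7$ for $|x|\le1$, and at least $1-\sin1>\frac17$ for $|x|\ge1$.

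Put $x=ag$ in (7) and take expectations:
$$|H(a)-a^qI(a)|\le42\int_0^1\bigl(1-e^{-(au)^p}\bigr)\,du\le\frac{42\,a^p}{p+1}\le21\,a^p.\qquad\square$$

## 3. Proof of Theorem 1

### Step 1: choosing the scale

We choose $\sigma,N>0$ so that
$$G(t/\sigma)\le(1+\tfrac34\varepsilon)N\quad(t\ge1),\qquad G(t/\sigma)\ge(1-\tfrac34\varepsilon)N\quad(1\le t\le R).\tag{8}$$
In each case we use $y-y^2/2\le1-e^{-y}\le y$ for $y\ge0$.

**Case $q<p$.** Let $d=p-q$ and $N=I(0)=\mathbb E|g|^q$. Then $G\le N$, because $|\sin x|\le|x|$. Also,
$$N\ge\frac c2\int_0^1u^{d-1}du=\frac c{2d},\qquad N\ge\mathbb E\sin^2g=\frac{1-e^{-2^p}}2\ge\frac25 .$$
Since $I(0)-I(a)\le ca^d/d$, inequality (6) gives
$$N-G(a)\le(c/d+21)\,a^d\le60Na^d .$$
So (8) holds with $\sigma=R\,(80/\varepsilon)^{1/d}$.

**Case $q=p<2$.** The function $(1-e^{-u^p})u^{-1-p}$ lies between $1/u-\frac12$ and $1/u$ on $(0,1]$, and its integral over $[1,\infty)$ lies in $[0,1]$. So (6) gives, with $\ln_+=\max\{\ln,0\}$,
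$$|G(a)-c\ln_+(1/a)|\le c+21\qquad(a>0).\tag{9}$$
Define $R_p$ by $\frac c{16}\ln R_p=c+21$, and set
$$\rho=\max\{R,R_p\},\qquad\sigma=\rho^{1/\varepsilon},\qquad N=c\Bigl(\frac1\varepsilon-\frac12\Bigr)\ln\rho\ \ge\ \frac{3c}{4\varepsilon}\ln\rho .$$
The quantity $c\ln_+(\sigma/t)$ is at most $N+\frac c2\ln\rho$ for $t\ge1$, and at least $N-\frac c2\ln\rho$ for $t\le\rho$. The error in (9) is at most $\frac c{16}\ln\rho$. Since $\frac{9c}{16}\ln\rho\le\frac34\varepsilon N$, (8) follows.

**Case $q=p=2$.** By (1), $G(a)=(1-e^{-4a^2})/(2a^2)$, which lies in $[2-4a^2,2]$. Take $N=2$ and $\sigma=2R/\sqrt\varepsilon$.

### Step 2: the map

Let $\theta_1,\dots,\theta_k$ be uniform on $[0,2\pi]$, and let $X_1,\dots,X_k\in\mathbb R^m$ have entries distributed as $g$, all independent. Put
$$P=\mathbb E|\cos\theta_1|^q\ge\tfrac12,\qquad B=\frac{\sigma^q}{PN}.$$
The values from Step 1 give the bounds on $B$ in Theorem 1, with $C_p=8/(3c)$. Define
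$$f(v)_i=\frac12\Bigl(\frac Bk\Bigr)^{1/q}\sin\Bigl(\theta_i+\frac{2\langle X_i,v\rangle}\sigma\Bigr),\qquad i=1,\dots,k .$$
This map is oblivious. Evaluating it takes $k$ inner products and $k$ sines, so $O(mk)$ operations.

Fix $v,w$. The formula for a difference of sines gives
$$D=\frac Bk\sum_{i=1}^kY_i,\qquad Y_i=\Bigl|\sin\frac{\langle X_i,v-w\rangle}\sigma\Bigr|^q\,\Bigl|\cos\Bigl(\theta_i+\frac{\langle X_i,v+w\rangle}\sigma\Bigr)\Bigr|^q .$$
The $Y_i$ are i.i.d. and lie in $[0,1]$. In particular, $D\le B$ always.

Conditionally on $X_i$, the cosine factor has mean $P$. By (1), $\langle X_i,v-w\rangle$ has the same law as $tg$. Therefore
$$\mu(t):=\mathbb ED=BP\,H(t/\sigma),$$
and for $t>0$ this equals $t^q\,G(t/\sigma)/N$. By Lemma 2, $\mu$ is nondecreasing. So (8) gives
$$\mu(t)\le(1+\tfrac34\varepsilon)\max\{t,1\}^q\quad(t\ge0),\qquad\mu(t)\ge(1-\tfrac34\varepsilon)\min\{t,R\}^q\quad(t\ge1).\tag{10}$$

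### Step 3: the Chernoff bound

Write $\mu=\mu(t)$, and put $\eta=\varepsilon/10$ and $M=(\mu+1)/B$. Then $\mathbb EY_i=\mu/B\le M$. For $|\lambda|\le1$ we have $e^{\lambda Y_i}\le1+(\lambda+\lambda^2)Y_i$, and hence
$$\mathbb E\,e^{\lambda(Y_i-\mathbb EY_i)}\le e^{\lambda^2M}.$$
Markov's inequality with $\lambda=\pm\eta/2$ gives
$$\Pr\bigl[\,|D-\mu|>\eta(\mu+1)\,\bigr]\le2e^{-k\eta^2M/4}\le2e^{-k\varepsilon^2/(400B)}\le2n^{-3}.$$
By a union bound, with probability at least $1-1/n$ every pair in $S$ satisfies
$$(1-\eta)\mu-\eta\le D\le(1+\eta)\mu+\eta .$$
Combine this with (10) and the inequalities
$$(1+\eta)(1+\tfrac34\varepsilon)+\eta\le1+\varepsilon,\qquad(1-\eta)(1-\tfrac34\varepsilon)-\eta\ge1-\varepsilon .$$
This gives (3) and (4), and proves Theorem 1. $\blacksquare$

## 4. Theorem 1 implies Theorem A

Items (b), (c) and (d) are contained in (3) and (4). It remains to compare the parameters. We claim that
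$$B=O(\varepsilon s_0^q)\ \text{ if }q<p,\qquad B=O(s_0^p/\ln s_0)\ \text{ if }q=p.\tag{11}$$

- **If $q<p$,** put $d=p-q$. Then $s_0\ge d^{1/d}R\,\varepsilon^{-(1+p/2)/d}$. Also $pq\ge p\ge2(p-1)\ge2d$, so $s_0^q\ge d^{q/d}R^q\varepsilon^{-q/d-1}$. Compare this with $B=O(R^q\varepsilon^{-q/d})$.

- **If $q=p<2$,** then $B\le C_p\sigma^p/\ln\sigma$ with $\sigma=\max\{R,R_p\}^{1/\varepsilon}$. For $L=\ln R_p$ we have $L/\varepsilon\le\max\{L^3,\varepsilon^{-3/2}\}$, so $\sigma\le e^{L^3}s_0$. The claim follows because $x^p/\ln x$ increases for $x\ge e$.

- **If $q=p=2$,** then $R^2\le s_0$ and $1/\varepsilon\le\ln s_0$. Hence $B\le4s_0\ln s_0\le4s_0^2/\ln s_0$.

**Dimension.** When $q=p$ we have $\ln s_0\ge1/\varepsilon$. So (11) gives $B=O(\varepsilon s^q)$ in every case. Since $\varepsilon s^q$ is at most the minimum in (2), our $k$ satisfies (2).

**Threshold.** If $q<p$, then $\Lambda$ is a constant. If $q=p$, the inequality $|\sin x|\ge|x|/2$ on $[-1,1]$ gives $\Lambda\le G(1/s)$. By Step 1,
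$$G(1/s)=O(\ln s)=O\bigl((1+\ln A)\ln s_0\bigr).$$
In both cases (11) shows that $3B\le s^q/\Lambda$ once $A=A(p,q)$ is large enough. Since $D\le B$, this proves (a) with a factor $3$ to spare. $\blacksquare$

## Appendix: the printed form of item (b)

This appendix is not used above. It concerns the bound $D\ge R^q+\varepsilon$ for $t>R$, as printed in [BG].

**Obtaining it by rescaling.** There are two ways to do this.

1. Keep $s$ and $k$, and scale $f$ so that $D$ is multiplied by $(1+\varepsilon)/(1-\varepsilon)\le3$. Then (a) still holds, and $D\ge(1+\varepsilon)R^q\ge R^q+\varepsilon$ for $t>R$. The upper constant in (c) and (d) becomes $(1+\varepsilon)^2/(1-\varepsilon)\le1+7\varepsilon$. The estimates in [BG, Lemma 3.1] likewise have accuracy $1+O(\varepsilon)$.

2. Apply Theorem 1 with $\varepsilon'=\varepsilon(1-R^{-q})/3$, and multiply $D$ by $(1+\varepsilon)/(1+\varepsilon')$. The upper constant becomes $1+\varepsilon$. The lower constant is at least $(1+\varepsilon)(1-2\varepsilon')\ge1+\varepsilon R^{-q}$. So all the printed inequalities hold verbatim, with $s$, $\Lambda$ and $k$ computed at $\varepsilon'$. For $R\ge2$ we have $\varepsilon'\ge\varepsilon/6$.

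**Some adjustment is necessary.** The printed (b), together with (c) and (2), cannot hold for all $R>1$. The obstruction is the known linear lower bound on the sphericity of complete bipartite graphs (see [M, BL]). We include the argument.

Take $p=q=2$, fix $\varepsilon$, and let $n=2h$. Let $S$ consist of two regular simplices in orthogonal subspaces, each with $h$ vertices, centre $0$ and circumradius $1/\sqrt2$. Distances between the two simplices equal $1$, and distances within each equal $\sqrt{h/(h-1)}$. Choose $1<R<\sqrt{h/(h-1)}$.

Let $U,V\subset\mathbb R^k$ be the images of the two simplices, and put $\tau=1+\varepsilon$. By (c), squared distances between $U$ and $V$ are at most $\tau$. By the printed (b), squared distances within $U$ and within $V$ exceed $\tau$.

Let $r_U,r_V$ be the radii of the smallest balls containing $U$ and $V$. The centre of each ball is a convex combination of the points of the set that lie on its boundary. Averaging the squared distances between $U$ and $V$ with these weights gives $r_U^2+r_V^2\le\tau$. So we may assume $r_U^2\le\tau/2$.

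The $h$ vectors from the centre of that ball to the points of $U$ then have pairwise negative inner products. There are at most $k+1$ such vectors in $\mathbb R^k$, so $k\ge n/2-1$. For large $n$ this contradicts (2), which gives $k=O_\varepsilon(\log n)$.
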